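# Integration operators from $\mathcal D^p_{p-1}$ to Hardy spaces: the case $p>2$ and the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peláez, Pérez-González and Rättyä proved that for $p\le2$ the operator $T_g:\mathcal D^p_{p-1}\to H^p$ is bounded exactly when $g\in\mathrm{BMOA}$, and that this fails for $p>2$. We characterize boundedness and compactness for $p>2$. We also describe boundedness of $T_g:\mathcal D^p_{p-1}\to H^q$ for all $q<p$, which completes the range of exponents, and the $q$-Carleson measures for $\mathcal D^p_{p-1}$ when $p>2$ and $q<p$.

## 1. Known and new results

Write $X_p=\mathcal D^p_{p-1}$, and put
$$\|f\|_{X_p}^p=|f(0)|^p+\int_{\mathbb D}|f'|^p(1-|z|^2)^{p-1}dA,\qquad T_gf(z)=\int_0^zfg',\qquad d\mu_g=|g'|^2(1-|z|^2)\,dA.$$
Implicit constants depend only on the exponents.

### Previous results

* Aleman–Siskakis and Aleman–Cima [AS, AC] characterized $T_g:H^p\to H^q$. The condition is $g\in\mathrm{BMOA}$ if $q=p$, and $g\in H^{pq/(p-q)}$ if $q<p$.
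* Peláez, Pérez-González and Rättyä [PPR] characterized $T_g:X_p\to H^q$ for $p<q$ and for $p=q\le2$. For $p=q>2$ they showed that BMOA is necessary, but that even membership in the disc algebra is not sufficient.
* Miihkinen, Pau, Perälä and Wang [MPPW] characterized $T_g:A^p_\alpha\to H^q$ for $\alpha>-1$. Since $A^p_\alpha=\mathcal D^p_{p+\alpha}$, the space $X_p$ is the excluded endpoint.
* Hu and Zhou [HZ] recently characterized the embedding $X_p\subset L^p(\mu)$ for $p>2$, superseding the logarithmic sufficient condition of [PPR]. This settles $T_g:X_p\to X_p$. For the target $H^p$, the quantity to be estimated is instead a mixed $L^p(L^2)$ norm of $f$.

To my knowledge, no characterization of $T_g:X_p\to H^p$ was known for any $p>2$.

### Notation

Let $\mathscr T$ be the tree of standard dyadic arcs of $\mathbb T$, with $|\mathbb T|=1$. Let $I_\pm$ be the children of $I$, and let $\mathscr T(I)=\{K\in\mathscr T:K\subseteq I\}$. The letters $H,I,J,K,L$ denote dyadic arcs. Put
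$$S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad Q(I)=S(I)\setminus(S(I_+)\cup S(I_-)).$$
A measure on $\mathscr T$ is a family $\mu_K\ge0$, and we write $\mu[I]=\sum_{K\subseteq I}\mu_K$. A measure on $\mathbb D$ induces one by $\mu_K=\mu(Q(K))$, so that $\mu[I]=\mu(S(I))$.

For $p>2$ put $p'=p/(p-1)$ and $\sigma=2p/(p-2)$. For finite $\mu$ define, with $0/0=0$,
$$m_J=\frac{\mu[J]}{|J|},\qquad \beta_J=\frac{\mu[J_+]-\mu[J_-]}{\mu[J]},$$
$$P_I(K)=\Big(\sum_{K\subseteq J\subseteq I}m_J^{\sigma/p}\Big)^{1/\sigma}+\Big(\sum_{K\subseteq J\subseteq I}|\beta_J|^{p'}m_J^{p'/p}\Big)^{1/p'}.$$
For $0<t<p$ let
$$\mathcal E_t(\mu;I)=\Big(\sum_{K\subseteq I}\mu_KP_I(K)^{\frac{pt}{p-t}}\Big)^{\frac1t-\frac1p},\qquad \mathcal E_t(\mu)=\mathcal E_t(\mu;\mathbb T).$$
For $t=p$ we use the packing and Haar energies of [HZ]:
$$\mathcal E_p(\mu;I)=\Big(\frac1{\mu[I]}\sum_{J\subseteq I}m_J^{\sigma/2}|J|\Big)^{1/\sigma}+\Big(\frac1{\mu[I]}\sum_{J\subseteq I}|\beta_Jm_J|^{p'}|J|\Big)^{1/p'},\qquad \mathcal E_p(\mu)=\sup_I\mathcal E_p(\mu;I).$$
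For infinite measures set $\mathcal E_t=\infty$. Finally, put
$$\Omega(I)=|I|^{-1/\sigma}\mathcal E_2(\mu;I)=\Big(\frac1{|I|}\sum_{K\subseteq I}\mu_KP_I(K)^\sigma\Big)^{1/\sigma},\qquad \Omega^*(\zeta)=\sup_{I\ni\zeta}\Omega(I),$$
and define a second measure on $\mathscr T$ by
$$\mu^{(q)}_K=m_K^{q/2-1}\mu_K .$$

### New results

When $q\ge2$ we assume $g\in H^2$, which is necessary because $T_g1=g-g(0)$. Then $\mu=\mu_g$ is finite, and $\Omega$ and $\mu^{(q)}$ refer to it.

**Theorem 1.** *Let $2<p<\infty$. Then*
$$\|T_g\|_{X_p\to H^p}\asymp\sup_I\Omega(I)+\mathcal E_p(\mu^{(p)}).$$
*Each of the two terms can be finite while the other is infinite. A bounded $T_g:X_p\to H^p$ is compact if and only if $\Omega(I)+\mathcal E_p(\mu^{(p)};I)\to0$ as $|I|\to0$.*

**Theorem 2.** *Let $0<q<p<\infty$ and $1/s=1/q-1/p$.*

(a) *If $p\le2$, then $T_g:X_p\to H^q$ is bounded if and only if $g\in H^s$.*

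(b) *If $q>2$, then $\|T_g\|_{X_p\to H^q}\asymp\|\Omega^*\|_{L^s(\mathbb T)}+\mathcal E_q(\mu^{(q)})$.*

(c) *If $q=2$, then $\|T_g\|_{X_p\to H^2}\asymp\mathcal E_2(\mu_g)$.*

(d) *If $q<2<p$ and $1/v=1/q-1/2$, then*
$$\|T_g\|_{X_p\to H^q}\asymp\inf\{\|\Theta\|_{H^v}\,\mathcal E_2(\mu_{g_1}):\ g'=\Theta g_1',\ \Theta\text{ and }g_1\text{ analytic}\}.$$

Part (d) is a factorization theorem. The other criteria are explicit in $g$.

**Theorem 3.** *Let $p>2$, $0<q<p$, and let $\mu$ be a finite positive measure on $\mathbb D$. Then $\|\mathrm{id}\|_{X_p\to L^q(\mu)}\asymp\mathcal E_q(\mu)$.*

The same formula for $q=p$ is the theorem of Hu and Zhou.

**Corollary 4.** *Let $p>2$.*

(a) *If $\omega_n\downarrow0$ and $\mu_g(S(I))\le\omega_n^2|I|$ whenever $|I|=2^{-n}$, then $\|T_g\|_{X_p\to H^p}^\sigma\lesssim\sum_n\omega_n^\sigma$.*

(b) *If $g=\sum_{k\ge0}c_kz^{2^k}$, then $\|T_g\|^\sigma_{X_p\to H^p}\asymp\sum_{n\ge0}\big(\sum_{k\ge n}|c_k|^2\big)^{p/(p-2)}$.*

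(c) *The condition $\mu_g(S(I))=O\big(|I|\log^{-\alpha}(e/|I|)\big)$ guarantees boundedness of $T_g:X_p\to H^p$ if and only if $\alpha>1-2/p$.*

**Method and credit.** Tree models for such problems go back to [ARS]. The passage to Haar sums, and their splitting into a martingale and an imbalance term, are the ideas of [HZ] for the diagonal embedding. Sections 2 and 3 prove the maximal, off-diagonal and mixed-norm versions that we need, using also Luecking's Khintchine technique [L]. The main new step is in Section 4: a monotone majorant and two stopping-time arguments split the mixed-norm inequality into local $L^2$ embeddings and one $L^q$ embedding for a different measure.

## 2. The dyadic model

Let $h_J=1_{J_+}-1_{J_-}$, and let $\langle\cdot\rangle_K$ denote the Lebesgue average over $K$. For a real family $a=(a_J)$ put
$$\|a\|=\Big(\sum_J|a_J|^p|J|\Big)^{1/p},\qquad Fa(K)=\sum_{J\supsetneq K}a_J\langle h_J\rangle_K,\qquad Va(K)=\Big(\sum_{J\supseteq K}a_J^2\Big)^{1/2},$$
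$$Ga=\big((Fa)^2+(Va)^2\big)^{1/2},\qquad Ua(K)=Va(K)+\max_{L\supseteq K}|Fa(L)|.$$
Then $Ga\le Ua$. If $a$ is supported in $\mathscr T(I)$, so are all these functions.

Call $\Phi\ge0$ *increasing* if $\Phi(K)\ge\Phi(J)$ whenever $K\subseteq J$. The function $Ua$ is increasing. The superlevel sets of an increasing function are disjoint unions of subtrees $\mathscr T(I)$. Hence, for increasing $\Phi$,
$$\rho[I]\le\nu[I]\ \text{ for all }I\quad\Longrightarrow\quad\|\Phi\|_{L^t(\rho)}\le\|\Phi\|_{L^t(\nu)}.\tag{1}$$

The following Hardy inequality is of a known type; compare [ARS, A]. We include the short proof.

**Lemma 5.** *Let $\mu$ be finite, $1<r<\infty$, $0<\tau\le r$ and $\lambda_J\ge0$. Put $\kappa_J=\lambda_J^{r'}m_J^{r'-1}$ and $W(K)=\sum_{J\supseteq K}\kappa_J$. The best constant in*
$$\Big\|\sum_{J\supseteq K}\lambda_Jb_J\Big\|_{L^\tau(\mu)}\le C\Big(\sum_Jb_J^r|J|\Big)^{1/r},\qquad b_J\ge0,$$
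*satisfies*
$$C\asymp\|W^{1/r'}\|_{L^{r\tau/(r-\tau)}(\mu)}\quad(\tau<r),\qquad C^{r'}\asymp\sup_I\frac1{\mu[I]}\sum_{J\subseteq I}\kappa_J\mu[J]\quad(\tau=r).$$

*Proof.* Discard the arcs with $\mu[J]=0$. For $\tau=r$ the dual inequality is
$$\sum_J\kappa_J\mu[J]\Big(\frac1{\mu[J]}\int_{\mathscr T(J)}|\phi|\,d\mu\Big)^{r'}\le C^{r'}\int|\phi|^{r'}d\mu,$$
so the assertion is the martingale Carleson embedding theorem.

Let $\tau<r$. By Hölder's inequality,
$$\sum_{J\supseteq K}\lambda_Jb_J\le W(K)^{1/r'}\Big(\sum_{J\supseteq K}\frac{b_J^r}{m_J}\Big)^{1/r}.$$
The last factor has $L^r(\mu)$ norm $(\sum b_J^r|J|)^{1/r}$. A second application of Hölder's inequality gives the upper bound.

For the lower bound we may assume, by monotone convergence, that $\lambda$ has finite support. Put $\alpha=(r-1)/(r-\tau)$. Take $b_J=\lambda_J^{-1}\kappa_JW(J)^{\alpha-1}$ if $\kappa_J>0$, and $b_J=0$ otherwise. Then $b_J^r|J|=\mu[J]\kappa_JW(J)^{\alpha\tau-1}$. For each $\theta>0$ we have
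$$\sum_{J\supseteq K}\kappa_JW(J)^{\theta-1}\asymp W(K)^\theta.$$
Using this with $\theta=\alpha$ and $\theta=\alpha\tau$ gives $(\int W^{\alpha\tau}d\mu)^{1/\tau}\lesssim C(\int W^{\alpha\tau}d\mu)^{1/r}$. This is the required bound, since $\alpha\tau r'=r\tau/(r-\tau)$. ∎

**Lemma 6.** *Let $p>2$, $0<t\le p$, and let $\mu$ be finite. Then*
$$\sup_{\|a\|\le1}\|Ga\|_{L^t(\mu)}\asymp\sup_{\|a\|\le1}\|Ua\|_{L^t(\mu)}\asymp\mathcal E_t(\mu).$$
*If $t<p$ and $a$ is required to be supported in $\mathscr T(I)$, the same holds with $\mathcal E_t(\mu;I)$.*

*Proof.* Assume $\mu\ne0$, and give $\mathscr T$ the probability $\mu/\mu[\mathbb T]$. Let $\mathcal G_n$ be generated by the singletons $\{K\}$ with $|K|>2^{-n}$ and the subtrees $\mathscr T(J)$ with $|J|=2^{-n}$. The functions
$$d_{n+1}=\sum_{|J|=2^{-n}}a_J\big(1_{\mathscr T(J_+)}-1_{\mathscr T(J_-)}-\beta_J1_{\mathscr T(J)}\big)$$
are the differences of a martingale $(M_n)$ with $M_0=0$. Burkholder's inequality [B, Theorem 21.1], valid for all $t>0$, states that
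$$\big\|\sup_n|M_n|\big\|_t\lesssim\Big\|\Big(\sum_n\mathbb E(d_{n+1}^2\mid\mathcal G_n)\Big)^{1/2}\Big\|_t+\big\|\sup_n|d_n|\big\|_t .$$
Since $|d_{n+1}|\le2|a_J|$ on $\mathscr T(J)$ for $|J|=2^{-n}$, and $d_{n+1}=0$ elsewhere, the right side is $\lesssim\|Va\|_t$.

For $L\supseteq K$ with $|L|=2^{-n}$,
$$M_n(K)=Fa(L)-\sum_{J\supsetneq L}a_J\beta_J,\qquad M_\infty(K)=Fa(K)-\sum_{J\supseteq K}a_J\beta_J.$$
Put $Ba(K)=\sum_{J\supseteq K}|a_J\beta_J|$, and choose $\tilde a_J=\pm a_J$ with $\tilde a_J\beta_J\ge0$. The first identity for $a$ and the second for $\tilde a$ give
$$\|Ga\|_t\le\|Ua\|_t\lesssim\|Va\|_t+\|Ba\|_t\lesssim\|G\tilde a\|_t.$$
Thus both suprema are comparable to the sum of the norms of $V$ and $B$.

For $V$, apply Lemma 5 with $r=p/2$, $\tau=t/2$, $\lambda_J=1$ and $b_J=a_J^2$. For $B$, apply it with $r=p$, $\tau=t$ and $\lambda_J=|\beta_J|$. This yields the two parts of $\mathcal E_t(\mu)$. For the local statement, set $\lambda_J=0$ outside $\mathscr T(I)$. ∎

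## 3. Transference to the disc

Regard functions on $\mathscr T$ as functions on $\mathbb D$ that are constant on each $Q(K)$. For a locally finite measure $\mu$ on $\mathbb D$ and $0<u,q<\infty$, define
$$\|\phi\|_Y=\Big\|\Big(\sum_K\frac{1_K}{|K|}\int_{Q(K)}|\phi|^ud\mu\Big)^{1/u}\Big\|_{L^q(\mathbb T)}.$$
For $u=q$ this is the $L^q(\mu)$ norm. For $u=2$ we denote it by $N_q(\phi)$.

If $\mu=\mu_g$, then
$$\|T_gf\|_{H^q}\asymp N_q(f),\qquad0<q<\infty.\tag2$$
This is the dyadic form of the area-function characterization of $H^q$. Indeed, a sufficiently wide cone at $\zeta$ contains every $Q(K)$ with $\zeta\in K$, and meets only those $Q(K)$ for which $\zeta$ lies in a fixed dilate $CK$. One may replace $1_{CK}$ by $1_K$ by using $1_{CK}\lesssim(\mathcal M1_K)^\theta$ and the Fefferman–Stein maximal inequality in $L^{\theta q/2}(\ell^\theta)$. Here $\mathcal M$ is the Hardy–Littlewood operator and $\theta>\max(1,2/q)$.

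**Proposition 7.** *Let $C_Y=\sup\{\|f\|_Y:\|f\|_{X_p}\le1\}$.*

(a) *For $0<p<\infty$, we have $\|Va\|_Y\lesssim C_Y\|a\|$.*

(b) *For $p>2$, we have $C_Y\asymp\sup_{\|a\|\le1}\|Ga\|_Y$.*

*Proof.* By Fatou's lemma, it suffices to estimate $Va$ and $Ga$ for finitely supported $a$.

**(a)** Let $\zeta_J$ be the midpoint of $J$ and let $z_J=(1-\frac34|J|)\zeta_J$. Fix $\gamma>\max(1,1/p)$ and put $k_J(z)=|J|^\gamma(1-\bar z_Jz)^{-\gamma}$. The points $z_J$ are hyperbolically separated. The standard synthesis estimate for Bergman atoms [CR], applied to the derivatives in $A^p_{p-1}$, gives
$$\Big\|\sum_J\varepsilon_Ja_Jk_J\Big\|_{X_p}\lesssim\|a\|$$
for all signs $\varepsilon_J$. Call this sum $f_\varepsilon$.

We have $|k_J|\gtrsim1$ on $S(J)$. For random signs and $t=\min(u,q)$, Khintchine's inequality therefore gives $Va\lesssim(\mathbb E|f_\varepsilon|^t)^{1/t}$ pointwise. By Minkowski's inequality,
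$$\|Va\|_Y^t\lesssim\mathbb E\|f_\varepsilon\|_Y^t\lesssim C_Y^t\|a\|^t.$$

**(b), upper bound for $C_Y$.** By dilation and Fatou's lemma, assume that $f$ is analytic near $\overline{\mathbb D}$. Put
$$b_K=|K|\sup_{Q(K)}|f'|,\qquad \xi_K=\sup_{Q(K)}|f-\langle f\rangle_K|.$$
Subharmonicity gives $\|b\|\lesssim\|f\|_{X_p}$. Let $\mathscr B(K)$ be the set of arcs $J\subseteq K$ sharing an endpoint with $K$, including $K$ itself. We claim that
$$\xi_K\lesssim\sum_{J\in\mathscr B(K)}\frac{|J|}{|K|}b_J.\tag3$$
For $K=\mathbb T$ this holds because $\langle f\rangle_{\mathbb T}=f(0)$. Otherwise fix $z_0\in Q(K)$ and write
$$\langle f\rangle_K-f(z_0)=\frac1{2\pi i|K|}\int_K(f(z)-f(z_0))\frac{dz}z .$$
Move the contour to the other three sides of $S(K)$, where $|z|\ge1/2$. On the inner side the integrand is $O(b_K)$. The radial sides consist of segments of length $|J|/2$ in $\overline{Q(J)}$, with $J\in\mathscr B(K)$. On such a segment the integrand is $O(\sum_{J\subseteq L\subseteq K}b_L)$. Summing gives (3).

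There are at most two arcs of each length in $\mathscr B(K)$, and $p>2$. So Hölder's inequality gives $\xi_K^p\lesssim\sum_{J\in\mathscr B(K)}(|J|/|K|)^2b_J^p$. Multiplying by $|K|$ and summing, we obtain $\|\xi\|\lesssim\|b\|$.

Let $a_J=\langle f\rangle_{J_+}-\langle f\rangle_J$, so that $\langle f\rangle_K=f(0)+Fa(K)$. The closures of $Q(J)$ and $Q(J_+)$ meet, so $|a_J|\le\xi_J+\xi_{J_+}$ and $\|a\|\lesssim\|f\|_{X_p}$. Now
$$|f|\le|f(0)|+|Fa|+V\xi .$$
The constant $1$ is $V$ applied to the indicator of the root. Splitting $a$ into real and imaginary parts proves the upper bound.

**(b), lower bound for $C_Y$.** Let $f_J(z)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}h_J(\zeta)\frac{|d\zeta|}{2\pi}$ and
$$\theta(K,J)=\sup_{z\in Q(K)}\big(|K||f_J'(z)|+|\operatorname{Re}f_J(z)-\langle h_J\rangle_K|\big).$$
Let $d$ be the normalized distance from $K$ to the set consisting of the endpoints and midpoint of $J$. Then
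$$\theta(K,J)\lesssim\frac{|J|^2}{(|K|+d)^2}\quad(|K|\ge|J|),\qquad \theta(K,J)\lesssim\frac{|K||J|}{(|K|+d)(|J|+d)}\quad(|K|<|J|).$$
In the first case $\langle h_J\rangle_K=0$, and we use $\int h_J=0$ to subtract from each kernel its value at $\zeta_J$. In the second case both terms are bounded by a constant times
$$|K|\int_{\mathbb T}\frac{|h_J(\zeta)-\langle h_J\rangle_K|}{|\zeta-z|^2}|d\zeta|.$$
The numerator vanishes on $K$ and within distance $d$ of $K$, so this is $\lesssim|K|/(|K|+d)$. If $d\ge|J|$, the numerator is supported in $J$, which gives $|K||J|/d^2$.

Summing these bounds over the generations $|K|=2^{-n}$ and $|J|=2^{-j}$ gives
$$\sum_{|J|=2^{-j}}\theta(K,J)\lesssim1,\qquad\sum_{|K|=2^{-n}}\theta(K,J)|K|\lesssim(1+|n-j|)2^{-|n-j|}|J|.$$
By Hölder's inequality, the block of $\theta$ from generation $j$ to generation $n$ has norm $\lesssim2^{-|n-j|/(2p)}$ for $\|\cdot\|$. By Young's inequality, $\xi_K=\sum_J\theta(K,J)|a_J|$ therefore satisfies $\|\xi\|\lesssim\|a\|$.

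The function $f=\sum a_Jf_J$ satisfies $f(0)=0$, $\|f\|_{X_p}\lesssim\|\xi\|$ and $|Fa|\le|f|+V\xi$. Together with (a), this gives $\|Ga\|_Y\lesssim C_Y\|a\|$. ∎

**Proof of Theorems 3 and 2(c).** Combine Proposition 7(b), for $u=q$, with Lemma 6. For Theorem 2(c), use also (2). ∎

## 4. The range $2<q\le p$

Let $\mu$ be any finite measure. Put $r=q/2$, $\nu=\mu^{(q)}$ and $1/s=1/q-1/p$, with $s=\infty$ if $q=p$. We prove
$$\mathcal N:=\sup_{\|a\|\le1}N_q(Ga)\asymp\|\Omega^*\|_{L^s}+\mathcal E_q(\nu).\tag4$$
By (2) and Proposition 7, this gives Theorem 2(b) and the norm estimate in Theorem 1.

We use the following equivalences of Cascante, Ortega and Verbitsky [COV, Proposition 2.2]. For $1<r<\infty$ and $\lambda_K\ge0$,
$$\int_{\mathbb T}\Big(\sum_K\frac{\lambda_K}{|K|}1_K\Big)^r\asymp\sum_K\lambda_K\Big(\frac{\lambda[K]}{|K|}\Big)^{r-1}\asymp\int_{\mathbb T}\sup_{K\ni\zeta}\Big(\frac{\lambda[K]}{|K|}\Big)^r.\tag5$$

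Given a family $\mathcal H\subseteq\mathscr T$ containing $\mathbb T$, the *corona* $\mathscr C_H$ of $H\in\mathcal H$ consists of those $K$ for which $H$ is the smallest member of $\mathcal H$ containing $K$. The coronas partition $\mathscr T$.

### Step 1: passing to the increasing majorant

For bounded $h\ge0$ with $\|h\|_{L^{r'}}=1$, let $\mu^h_K=\langle h\rangle_K\mu_K$. By duality,
$$N_q(\Phi)=\sup_h\|\Phi\|_{L^2(\mu^h)}.$$
The constants in Lemma 6 do not depend on the measure. Applying it to each $\mu^h$ with $t=2$, and interchanging the suprema over $a$ and $h$, gives
$$\mathcal N\asymp\sup_{\|a\|\le1}N_q(Ua).\tag6$$

### Step 2: the upper bound in (4)

Fix $h$ as above and form its family $\mathcal H$ of principal arcs. It starts with $\mathbb T$, and the successors of $H$ are the maximal $H'\subset H$ with $\langle h\rangle_{H'}>2\langle h\rangle_H$. The sets $H\setminus\bigcup H'$ are disjoint and have measure at least $|H|/2$. Thus, for any numbers $x_H\ge0$,
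$$\sum_{H\in\mathcal H}|H|x_H\le2\int_{\mathbb T}\sup_{\zeta\in H\in\mathcal H}x_H.\tag7$$
In particular, the maximal theorem gives $\sum_H|H|\langle h\rangle_H^{r'}\lesssim1$.

Let $a^H=a1_{\mathscr C_H}$. For $K\in\mathscr C_H$ we have $\langle h\rangle_K\le2\langle h\rangle_H$ and $Ua(K)\le Ua(H)+Ua^H(K)$. Hence
$$\|Ua\|_{L^2(\mu^h)}^2\le4\sum_H|H|\langle h\rangle_H\Big(m_H\,Ua(H)^2+|H|^{-1}\|Ua^H\|_{L^2(\mu)}^2\Big).$$
Hölder's inequality gives
$$\|Ua\|_{L^2(\mu^h)}^q\lesssim\sum_H|H|m_H^r\,Ua(H)^q+\sum_H|H|^{1-r}\|Ua^H\|^q_{L^2(\mu)}.\tag8$$

The first sum is $\int(Ua)^qd\rho$, where $\rho$ has mass $|H|m_H^r$ at each $H\in\mathcal H$. By (7), and by (5) with $\lambda=\mu1_{\mathscr T(I)}$,
$$\rho[I]\le2\int_I\sup_{\zeta\in K\subseteq I}m_K^r\lesssim\nu[I]\qquad\text{for every }I.$$
By (1) and Lemma 6, the first sum is therefore $\lesssim\mathcal E_q(\nu)^q\|a\|^q$.

For the second sum, the local form of Lemma 6 gives $\|Ua^H\|_{L^2(\mu)}\lesssim|H|^{1/\sigma}\Omega(H)\|a^H\|$. Note that $1-r+q/\sigma=q/s$ and $\sum_H\|a^H\|^p=\|a\|^p$. By Hölder's inequality and (7), the second sum is
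$$\lesssim\sum_H\big(|H|^{1/s}\Omega(H)\big)^q\|a^H\|^q\lesssim\|\Omega^*\|_{L^s}^q\|a\|^q.$$
Taking the supremum over $h$ in (8) proves the upper bound.

### Step 3: the lower bound for $q=p$, and the term $\mathcal E_q(\nu)$

Assume $\mathcal N<\infty$. If $\Phi$ is increasing and $\lambda_K=\mu_K\Phi(K)^2$, then $\lambda[K]\ge\Phi(K)^2\mu[K]$. So (5) gives
$$\|\Phi\|_{L^q(\nu)}\lesssim N_q(\Phi).$$
The choice $\Phi=1$ shows that $\nu$ is finite. The choice $\Phi=Ua$, with (6) and Lemma 6, gives $\mathcal E_q(\nu)\lesssim\mathcal N$.

If $a$ is supported in $\mathscr T(I)$, Hölder's inequality on $I$ gives
$$\|Ga\|_{L^2(\mu)}=N_2(Ga)\le|I|^{1/2-1/q}N_q(Ga).\tag9$$
For $q=p$, Lemma 6 now yields $\Omega(I)\lesssim\mathcal N$. This proves (4) when $q=p$.

### Step 4: the term $\|\Omega^*\|_{L^s}$ for $q<p$

Fix $n$. For $\mathscr A\subseteq\mathscr T$, let $\Lambda(\mathscr A)$ be the maximum of $\|Ga\|_{L^2(\mu)}$ over those $a$ with $\|a\|\le1$ that are supported in $\{J\in\mathscr A:|J|\ge2^{-n}\}$. Put
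$$\Omega_n(I)=|I|^{-1/\sigma}\Lambda(\mathscr T(I)),\qquad\Omega_n^*(\zeta)=\sup_{I\ni\zeta}\Omega_n(I).$$
By Lemma 6, $\Omega_n(I)$ increases to a limit comparable to $\Omega(I)$. It suffices to prove $\|\Omega_n^*\|_{L^s}\lesssim\mathcal N$ uniformly in $n$.

Since $q>2$, we have $s>\sigma$. Choose $D>1$ with $D^{s-\sigma}=2^{\sigma+1}$. Form a new family $\mathcal H$, starting with $\mathbb T$, in which the successors of $H$ are the maximal $H'\subset H$ with $\Omega_n(H')>D\Omega_n(H)$. This family is finite. With $y_H=|H|\Omega_n(H)^s$,
$$\|\Omega_n^*\|_{L^s}^s\le D^s\sum_Hy_H.\tag{10}$$

The subtree $\mathscr T(H)$ is the disjoint union of $\mathscr C_H$ and the subtrees of the successors $H'$. Disjointness of supports and Hölder's inequality give
$$\Lambda(\mathscr T(H))\le\Lambda(\mathscr C_H)+\Big(\sum_{H'}\Lambda(\mathscr T(H'))^\sigma\Big)^{1/\sigma}.$$
Call $H$ *good* if $\Lambda(\mathscr C_H)\ge\frac12\Lambda(\mathscr T(H))$. If $H$ is not good, then $\sum_{H'}|H'|\Omega_n(H')^\sigma\ge2^{-\sigma}|H|\Omega_n(H)^\sigma$, and so
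$$\sum_{H'}y_{H'}\ge D^{s-\sigma}2^{-\sigma}y_H=2y_H.$$
Thus the arcs that are not good contribute at most half of $\sum_Hy_H$. Consequently $\sum_Hy_H\le2Z$, where $Z=\sum_{H\text{ good}}y_H$.

For each good $H$, take an extremizer $a^H$ for $\Lambda(\mathscr C_H)$, scaled so that $\|a^H\|^p=y_H$. By (9),
$$N_q(Ga^H)\ge\tfrac12|H|^{1/q-1/2+1/\sigma}\Omega_n(H)\,y_H^{1/p}=\tfrac12y_H^{1/q}.$$
Let $a_\varepsilon=\sum_{H\text{ good}}\varepsilon_Ha^H$ with independent random signs. Then $\|a_\varepsilon\|^p=Z$ and $\mathbb E(Ga_\varepsilon)^2=\sum_H(Ga^H)^2$. Since $q\ge2$, superadditivity of $x\mapsto x^{q/2}$ and Jensen's inequality give
$$2^{-q}Z\le\sum_HN_q(Ga^H)^q\le\mathbb E\,N_q(Ga_\varepsilon)^q\le\mathcal N^qZ^{q/p}.$$
Hence $Z^{1/s}\le2\mathcal N$, and (10) completes the proof of (4). ∎

### Compactness in Theorem 1

Suppose $T_g:X_p\to H^p$ is bounded. Let $N_{p,n}$ be $N_p$ for the restriction of $\mu_g$ to $\{|z|\ge1-2^{-n}\}$, and put $\delta_n=\sup_{\|f\|_{X_p}\le1}N_{p,n}(f)$.

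For each $f\in X_p$, dominated convergence gives $N_{p,n}(f)\downarrow0$. If $T_g$ is compact, the unit ball of $X_p$ is totally bounded for $N_p$ by (2), so $\delta_n\to0$. Conversely, $\delta_n\to0$ implies compactness by Montel's theorem.

Let
$$\epsilon_n=\sup_{|I|\le2^{-n}}\big(\Omega(I)+\mathcal E_p(\mu^{(p)};I)\big).$$
Restricting the measure does not change the quantities in this supremum. So (4) and Proposition 7 give $\epsilon_n\lesssim\delta_n$.

For the converse, fix $k$ and write $a=a'+\sum_{|I|=2^{-k}}a1_{\mathscr T(I)}$. The part $a'$ has a fixed finite support, so $Ga'\le C_k\|a\|$. Apply (4) in each subtree $\mathscr T(I)$, dividing lengths and masses by $|I|$. This rescaling preserves the testing quantities and the ratio $N_p(Ga)/\|a\|$. Summing $p$-th powers over the disjoint arcs $I$ gives
$$\delta_n\lesssim C_kN_{p,n}(1)+\epsilon_k.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\epsilon_k\to0$ implies $\delta_n\to0$. ∎

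## 5. The remaining exponents

**Proof of Theorem 2(a).** Let $f\in H^p$ and put $\Phi(K)=\max_{J\supseteq K}\sup_{Q(J)}|f|$. On $K$, this is at most the nontangential maximal function $f^*$ of a fixed aperture.

For $k\in\mathbb Z$ let $\mathscr M_k$ be the set of maximal arcs with $\Phi>2^k$. Put $a_J=\max\{2^k:J\in\mathscr M_k\}$, and $a_J=0$ if there is no such $k$. Then $|f|\le2Va$ and
$$\|a\|^p\le\sum_k2^{kp}|\{f^*>2^k\}|\lesssim\|f\|_{H^p}^p.$$
By (2) and Proposition 7(a),
$$\|T_g\|_{H^p\to H^q}\lesssim\|T_g\|_{X_p\to H^q}\qquad\text{for all }0<p,q<\infty.$$
For $p\le2$ the classical inclusion $X_p\subseteq H^p$ gives the reverse inequality. The Aleman–Cima theorem quoted in Section 1 finishes the proof. ∎

**Proof of Theorem 2(d).** Put
$$A_gf=\Big(\sum_K\frac{1_K}{|K|}\int_{Q(K)}|f|^2d\mu_g\Big)^{1/2}.$$
If $g'=\Theta g_1'$, then $A_gf\le\Theta^*A_{g_1}f$. Hölder's inequality, (2) and Theorem 3 give $\|T_g\|\lesssim\|\Theta\|_{H^v}\mathcal E_2(\mu_{g_1})$.

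For the converse we use Maurey's theorem [M, Théorème 2]. Suppose that a set $\mathcal A\subset L^q$ satisfies
$$\Big\|\Big(\sum_j|x_j\phi_j|^2\Big)^{1/2}\Big\|_q\le C\Big(\sum_j|x_j|^2\Big)^{1/2}$$
for all finite choices of $\phi_j\in\mathcal A$ and scalars $x_j$. Then there is $w\ge0$ with $\|w\|_v\le1$ and $\|\phi/w\|_2\le C$ for all $\phi\in\mathcal A$.

Let $T_g$ be bounded. The space $X_p$ has type 2, being a subspace of an $L^p$ space with $p>2$. The Khintchine–Kahane inequality in Hilbert space therefore gives
$$\Big\|\Big(\sum_j(A_gf_j)^2\Big)^{1/2}\Big\|_q^q\asymp\mathbb E\Big\|A_g\Big(\sum_j\varepsilon_jf_j\Big)\Big\|_q^q\lesssim\|T_g\|^q\Big(\sum_j\|f_j\|_{X_p}^2\Big)^{q/2}.$$
Apply Maurey's theorem and add $1$ to the resulting weight. We obtain $w\ge1$ with $\|w\|_v\lesssim1$ and $\|A_gf/w\|_2\lesssim\|T_g\|\|f\|_{X_p}$ for all $f$.

Let $\Psi\in H^2$ be the Herglotz integral of $w^{v/2}$. It has positive real part, so $\Theta=\Psi^{2/v}$ is analytic and zero-free, and $\|\Theta\|_{H^v}\lesssim1$. On $Q(K)$, the lower bound for the Poisson kernel and Jensen's inequality give
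$$|\Theta|^{-2}\lesssim\langle w^{v/2}\rangle_K^{-4/v}\le\langle w^{-2}\rangle_K.$$
With $g_1'=g'/\Theta$, it follows that $\int|f|^2d\mu_{g_1}\lesssim\|A_gf/w\|_2^2$. Theorem 3 gives $\mathcal E_2(\mu_{g_1})\lesssim\|T_g\|$. ∎

## 6. Sharp sufficient conditions and examples

In this section $p>2$ and $\|T_g\|=\|T_g\|_{X_p\to H^p}$.

**Proof of Corollary 4.** (a) For $t\in\{2,p\}$ and $|K|=2^{-n}$, define $\rho^t_K=|K|(\omega_n^t-\omega_{n+1}^t)$. Then $\rho^t[K]=|K|\omega_n^t$, and all the numbers $\beta_J$ of $\rho^t$ vanish. Moreover, $\mu[K]\le\rho^2[K]$ and $\mu^{(p)}[K]\le\rho^p[K]$. By (1) and Lemma 6,
$$\Omega(I)^\sigma\lesssim\frac{\mathcal E_2(\rho^2;I)^\sigma}{|I|}\le\sum_k\omega_k^\sigma,\qquad \mathcal E_p(\mu^{(p)})^\sigma\lesssim\sup_n\omega_n^{-p}\sum_{k\ge n}\omega_k^{p+\sigma}.\tag{11}$$
The last expression is also at most $\sum_k\omega_k^\sigma$. Now apply Theorem 1.

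(b) Put $t_n=\sum_{k\ge n}|c_k|^2$. For $|K|=2^{-j}$, termwise differentiation gives $|K|\sup_{Q(K)}|g'|\lesssim\sum_k2^{-|k-j|}|c_k|$. Hence $\mu_K/|K|\lesssim\sum_k2^{-|k-j|}|c_k|^2$, and so
$$\sup_{|I|\le2^{-n}}m_I\lesssim\sum_{k\le n}2^{k-n}t_k.\tag{12}$$
Part (a) and Young's inequality give $\|T_g\|^\sigma\lesssim\sum_nt_n^{\sigma/2}$.

Conversely, Parseval's identity gives $\mu_g(\{|z|\ge1-2^{-n}\})\gtrsim t_n$. Take $a_J=x_n$ for $|J|=2^{-n}$. By Proposition 7(a),
$$\sum_nx_n^2t_n\lesssim N_2(Va)^2\le N_p(Va)^2\lesssim\|T_g\|^2\Big(\sum_n|x_n|^p\Big)^{2/p}.$$
The duality of $\ell^{p/2}$ and $\ell^{\sigma/2}$ gives the reverse estimate.

(c) Note that $1-2/p=2/\sigma$. For $\alpha>2/\sigma$ apply (a). For $\alpha\le2/\sigma$ take the lacunary series with $t_n=(n+1)^{-2/\sigma}$. It satisfies the condition by (12), but $T_g$ is unbounded by (b). ∎

**Independence of the two conditions in Theorem 1.** For the last lacunary series, (11) applies with $\omega_n=C(n+1)^{-1/\sigma}$ and shows that $\mathcal E_p(\mu^{(p)})<\infty$. Since $T_g$ is unbounded, $\sup_I\Omega(I)=\infty$.

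For the other direction, let $n\ge1$, $N=2^n$, $\delta=n^{-2/\sigma}$, $\eta=\delta/N$, and
$$g_n(z)=\frac{\delta}{1+\delta-z^N}.$$
We have $\|g_n\|_{H^2}^2\le\delta$ and $|g_n'|\le1/\eta$, and $\mu_{g_n}$ is invariant under rotation by $2\pi/N$. Consequently:

* if $|J|>1/N$, then $m_J\lesssim\delta$ and $\beta_J=0$;
* if $|J|\le1/N$, then $m_J\lesssim\min(\eta/|J|,\ |J|^2/\eta^2)$.

The arcs of the second kind contribute $O(1)$ to $P_I(K)$, by summing geometric series. Those of the first kind contribute $O(n^{1/\sigma}\delta^{1/p})$. Thus $\Omega(I)^\sigma\lesssim m_I\lesssim1$ when $|I|\le1/N$. For larger $I$,
$$\Omega(I)^\sigma\lesssim\delta(1+n\delta^{\sigma/p})=\delta+n\delta^{\sigma/2}\le2.$$

On the other hand, take $a_J=1$ for $|J|>1/N$ and $a_J=0$ otherwise. Then $\|a\|=n^{1/p}$, and $Va(K)=n^{1/2}$ for $|K|\le1/N$. There are $N$ disjoint arcs $K$ with $\eta/2<|K|\le\eta$ that start at the $N$-th roots of unity. On their sets $Q(K)$ we have $|g_n'|\gtrsim1/\eta$, so $\mu_K\gtrsim|K|$. Hence $N_p(Va)\gtrsim n^{1/2}\delta^{1/p}$, and Proposition 7(a) gives
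$$\|T_{g_n}\|\gtrsim n^{1/\sigma}\delta^{1/p}=\delta^{-1/\sigma}\longrightarrow\infty.$$

By Lemma 6, $\sup_I\Omega(I)$ is equivalent to
$$\sup\big\{|I|^{-1/\sigma}\|Ga\|_{L^2(\mu_g)}:\ I\in\mathscr T,\ \operatorname{supp}a\subseteq\mathscr T(I),\ \|a\|\le1\big\}.$$
Modulo constants, this is a norm in $g$ that dominates the $H^2$ norm. By Fatou's lemma, the functions for which it is finite form a Banach space. If all of them induced bounded operators, the closed graph theorem would give $\|T_g\|\lesssim\sup_I\Omega(I)$. The functions $g_n$ contradict this. So some $g$ has $\sup_I\Omega(I)<\infty$ and $\mathcal E_p(\mu^{(p)})=\infty$, which completes the proof of Theorem 1. ∎

## References

[A] N. Arcozzi, *Carleson measures for analytic Besov spaces: the upper triangle case*, J. Inequal. Pure Appl. Math. 6 (2005), Article 13.

[AC] A. Aleman and J. A. Cima, *An integral operator on $H^p$ and Hardy's inequality*, J. Anal. Math. 85 (2001), 157–176.

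[ARS] N. Arcozzi, R. Rochberg and E. Sawyer, *Carleson measures for analytic Besov spaces*, Rev. Mat. Iberoamericana 18 (2002), 443–510.

[AS] A. Aleman and A. G. Siskakis, *An integral operator on $H^p$*, Complex Variables Theory Appl. 28 (1995), 149–158.

[B] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.

[COV] C. Cascante, J. M. Ortega and I. E. Verbitsky, *Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels*, Indiana Univ. Math. J. 53 (2004), 845–882.

[CR] R. R. Coifman and R. Rochberg, *Representation theorems for holomorphic and harmonic functions in $L^p$*, Astérisque 77 (1980), 11–66.

[HZ] B. Hu and X. Zhou, *A full characterization of the Dirichlet Carleson embedding $\mathrm{id}:\mathcal D^p_{p-1}\to L^p(\mu)$ for $p>2$*, arXiv:2608.31134 (2026).

[L] D. H. Luecking, *Embedding theorems for spaces of analytic functions via Khinchine's inequality*, Michigan Math. J. 40 (1993), 333–358.

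[M] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

[MPPW] S. Miihkinen, J. Pau, A. Perälä and M. Wang, *Volterra type integration operators from Bergman spaces to Hardy spaces*, J. Funct. Anal. 279 (2020), 108564.

[PPR] J. Á. Peláez, F. Pérez-González and J. Rättyä, *Operator theoretic differences between Hardy and Dirichlet-type spaces*, J. Math. Anal. Appl. 418 (2014); arXiv:1302.2422.
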